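# Weak turbulence of the drum: a local energy cascade and a logarithmic inverse cascade

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hassaini *et al.* derived a four-wave kinetic equation for a stretched elastic membrane and proposed two Kolmogorov–Zakharov spectra: $k^{-10/3}$ for the energy cascade and $k^{-3}$ for the wave action cascade. We determine which of them solves the equation. The collision integral of a nonthermal power law $k^{-x}$ converges exactly for $3<x<7/2$. The first spectrum is therefore local, and we show that its energy flux is positive. The second is not a solution, because long waves are scattered by all the shorter ones. We prove that, in a broad class of isotropic spectra, a stationary inverse cascade must follow $k^{-3}\ln^{-1/3}(k_f/k)$, and we obtain its constant in closed form. We also construct exact stationary solutions of the full collision integral that have this behavior.

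## I. Introduction

Weak turbulence theory describes random, weakly coupled waves by a kinetic equation. Its best known predictions are the Kolmogorov–Zakharov (KZ) spectra, which carry a constant flux of a conserved quantity across scales [1,2]. Their exponents follow from homogeneity alone. A KZ spectrum is a solution, however, only if the collision integral converges on it. This property, called locality, has to be checked for each system.

When the divergence is marginal, one expects a logarithmic correction, as Kraichnan argued for the enstrophy cascade [3]. Such corrections have been proposed for Kelvin waves [4] and derived, with their constant, for three-dimensional Bose gases [5]. Related logarithms arise for elastic plates [6] and two-dimensional Bose gases [7]. These derivations are asymptotic and do not show that an exact solution exists. Rigorous stationary solutions have been constructed near a local KZ spectrum of the Schrödinger kinetic equation [8].

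Here we consider a thin sheet under a tension $T$ strong enough for bending to be negligible. Its waves are non dispersive: $\omega=c_0k$ with $c_0^2=T/\rho h$, where $\rho$ is the density and $h$ the thickness. Hassaini *et al.* [9] observed that the coupling vanishes for collinear waves. Only $2\leftrightarrow2$ resonances remain, so wave action is conserved as well as energy. They obtained the spectra $n\propto P^{1/3}k^{-10/3}$ and $n\propto Q^{1/3}k^{-3}$, with $P$ and $Q$ the energy and action fluxes, and found them compatible with simulations. Locality, the signs of the fluxes and the constants were not examined, and we know of no later study of them.

Our main result is that the inverse cascade of [9] must be replaced, for $k$ far below the forcing wavenumber $k_f$, by

$$
n(k)\simeq C_Q\left(\frac{T^4Q}{(Eh)^2c_0^3}\right)^{1/3}k^{-3}\ln^{-1/3}\frac{k_f}{k},\qquad
C_Q=\left[\frac{512}{9\pi^4(480\ln2-331)}\right]^{1/3}\approx0.699, \tag{1}
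$$

where $E$ is the Young modulus. The exponent $-1/3$ is the one suggested by Kraichnan's argument. What is new is the failure of the pure power law for the membrane, the constant, and the proofs that (1) is both necessary and realized.

Section II presents the kinetic equation and its kernel. Section III treats power laws and the direct cascade, and Sec. IV the inverse cascade. The longer calculations are in the appendices.

## II. Methods

### A. Kinetic equation

The stretching energy of a deformation $\zeta$ is $\frac{Eh}{8}\int(\nabla^{-2}\{\zeta,\zeta\})^2d\mathbf r$, with $\{\zeta,\zeta\}=2(\zeta_{xx}\zeta_{yy}-\zeta_{xy}^2)$. Write $\zeta=(2\pi)^{-1}\int\zeta_{\mathbf k}e^{i\mathbf k\cdot\mathbf r}d\mathbf k$ and $\zeta_{\mathbf k}=(A_{\mathbf k}+A^*_{-\mathbf k})/\sqrt{2\rho h\omega}$. The $2\leftrightarrow2$ part of this energy is $\frac12\int VA_1^*A_2^*A_3A_4\,\delta(\mathbf k_1+\mathbf k_2-\mathbf k_3-\mathbf k_4)$, where $V=EhM/(32\pi^2\rho^2h^2\sqrt{\omega_1\omega_2\omega_3\omega_4})$ and

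$$
M=\frac{|\mathbf k_1\times\mathbf k_2|^2|\mathbf k_3\times\mathbf k_4|^2}{|\mathbf k_1+\mathbf k_2|^4}+\frac{|\mathbf k_1\times\mathbf k_3|^2|\mathbf k_2\times\mathbf k_4|^2}{|\mathbf k_1-\mathbf k_3|^4}+\frac{|\mathbf k_1\times\mathbf k_4|^2|\mathbf k_2\times\mathbf k_3|^2}{|\mathbf k_1-\mathbf k_4|^4}.
$$

We normalize $n$ so that $\int n\,d\mathbf k$ is the action per unit area. The standard collision coefficient [2] is then $4\pi(2\pi)^4V^2$, and

$$
\partial_tn_1=\frac g2\int\frac{M^2\,n_1n_2n_3n_4}{k_1k_2k_3k_4}\Big(\frac1{n_1}+\frac1{n_2}-\frac1{n_3}-\frac1{n_4}\Big)\delta(\mathbf k_1+\mathbf k_2-\mathbf k_3-\mathbf k_4)\,\delta(k_1+k_2-k_3-k_4)\,d\mathbf k_{234}, \tag{2}
$$

with $g=\pi(Eh)^2c_0^3/8T^4$. This is the equation of [9] with the modulus $Eh$ restored. All our results concern Eq. (2) and isotropic spectra.

Order the moduli of a resonant quartet as $a<b<c<d$. Then $a+d=b+c$, and we set $\delta=b-a=d-c$. The eight symmetries of a quartet give, for a test function $\varphi$,

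$$
\frac d{dt}\int\varphi\,n\,d\mathbf k=g\,\mathcal I[\varphi],\qquad \mathcal I[\varphi]=\int_{0<a<b<c}W\,\mathcal F\,\Delta\varphi\;da\,db\,dc, \tag{3}
$$

where

$$
\mathcal F=n_an_b(n_c-n_d)+n_cn_d(n_b-n_a),\qquad \Delta\varphi=(\varphi_a-\varphi_b)-(\varphi_c-\varphi_d).
$$

The kernel $W>0$ is the integral of $M^2\delta(\mathbf k_a+\mathbf k_d-\mathbf k_b-\mathbf k_c)$ over the four angles. It is homogeneous of degree 6.

### B. The isotropic kernel

We write $\lesssim$ for an inequality up to a constant factor, and $\asymp$ when it holds in both directions. Let $\sigma=\ln(b/a)$ and $\ell=1+\ln(b/\delta)$. Appendix A shows that

$$
W=w\,(cd)^{3/2}+W_1,\qquad w=\frac{(ab)^2}{\delta}\kappa(\sigma),\qquad
\kappa(\sigma)=8\pi\sinh\frac\sigma2\int_0^1\frac{\mu^3(1-\mu)^{3/2}\,d\mu}{(\sinh^2\frac\sigma2+\mu)^4}, \tag{4}
$$

$$
w\lesssim\ell\,a^{11/2}b^{-5/2},\qquad |W_1|\lesssim\ell\,a^{7/2}b^{3/2}c,\qquad W\lesssim\ell\,a^{7/2}b^{-1/2}c^3. \tag{5}
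$$

The function $\kappa$ is odd, continuous and $O(e^{-7|\sigma|/2})$. The Fourier transform of $G(\sigma)=\int_{|\sigma|}^\infty\kappa$ has two properties that we will need:

$$
\tfrac12\hat G(0)=\int_0^\infty\sigma\kappa\,d\sigma=I:=\frac{\pi^3}{32}(480\ln2-331), \tag{6}
$$

$$
\operatorname{Re}\hat G(\xi)\gtrsim(1+|\xi|)^{-3}\qquad\text{for }|\operatorname{Im}\xi|\le\tfrac12. \tag{7}
$$

## III. Direct energy cascade

**Result 1.** *Let $n=Ak^{-x}$, with $x$ different from the thermal values $0$ and $1$. The integral (3) converges absolutely for all $\varphi\in C_c^\infty(0,\infty)$ if and only if $3<x<7/2$. In this window the only stationary exponent is $x=10/3$, and it carries energy toward large $k$.*

Following [10], we write the collision term as a second derivative. We have $\Delta\varphi=\int\varphi''(s)\Lambda_s\,ds$, where $\Lambda_s=\max(0,\min(s-a,\delta,d-s))$. Define

$$
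R(s)=\int W\mathcal F\Lambda_s\,da\,db\,dc .
$$

For $x>1$, the factor $\mathcal F=n_an_bn_cn_d\,\Delta(1/n)$ is positive by convexity. Dropping its negative second term gives $\mathcal F\lesssim(ab)^{-x}c^{-x-1}\delta$. By (5),

$$
R(1)\lesssim\int_{a<b<c,\ a<1,\ c>1/2}\ell\,a^{7/2-x}\,b^{3/2-x}\,c^{2-x}\,da\,db\,dc .
$$

For $3<x<7/2$ the integral over $c$ converges. The remaining integrand reduces to $b^{6-2x}$ at small $b$ and $b^{9/2-2x}$ at large $b$, and both are integrable.

Both ends of the window are sharp.

- If $x\le3$, fix $a,b$ with $\varphi_a\neq\varphi_b$ and let $c\to\infty$. Then $W\asymp c^3$ and $|\mathcal F|\gtrsim c^{-4}$, so the integral diverges.
- If $x\ge7/2$, fix $c$ with $\varphi'(c)\ne0$ and let $a\asymp\delta\asymp b\to0$. Then $W\asymp b^3$, $\mathcal F\asymp b^{1-2x}$ and $|\Delta\varphi|\asymp b$. This gives the divergent integral $\int b^{6-2x}db$.

Inside the window, homogeneity gives $R(s)=A^3r(x)s^{10-3x}$ with $0<r(x)<\infty$. Hence

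$$
2\pi k\,\partial_tn=gR''(k)=gA^3r(x)(3x-9)(3x-10)\,k^{8-3x},
$$

which vanishes only for $x=10/3$. The energy flux is $P=c_0g(R-kR')$. For this exponent it equals $c_0gA^3r(10/3)>0$, which completes the proof. The direct cascade is therefore

$$
n(k)=\left(\frac{P}{c_0\,g\,r(10/3)}\right)^{1/3}k^{-10/3}.
$$

## IV. Inverse wave action cascade

### A. Failure of the power law

The exponent $3$ lies on the edge of the window. To study its neighborhood we set

$$
\tau=\ln\frac{k_f}k,\qquad f(\tau)=k^3n(k),\qquad \mathcal E(\tau)=\int_{-\infty}^\tau f .
$$

The energy per unit area in the modes above $k$ is $2\pi c_0\mathcal E$.

We call a spectrum *admissible* if $f\geq0$, $f>0$ for $\tau\ge0$, $\mathcal E(0)<\infty$, $f\to0$ as $\tau\to-\infty$, and, for some $C$ and some $\theta<1/2$,

$$
f(\tau')\le Ce^{\theta|\tau'-\tau|}f(\tau)\qquad(\tau\ge0,\ \tau'\in\mathbb R). \tag{8}
$$

No smoothness or slow variation is assumed, and $f$ may oscillate by large factors. In (3) the integral over $c$ is taken first.

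From now on test functions are written as functions of $\tau$. A spectrum is *stationary for $k<k_f$* if $\mathcal I[\varphi]=0$ for all $\varphi\in C_c^\infty(0,\infty)$. In that case $Q=g\mathcal I[\varphi]$ has the same value for every smooth step $\varphi$ that rises from 0 to 1 within $\tau>0$. This is the flux of action toward $k=0$.

Let $\varphi=\varphi_0(\cdot-\tau_1)$, where $\varphi_0$ is a fixed smooth step or a fixed compactly supported function. Appendix B shows that, for large $\tau_1$,

$$
\mathcal I[\varphi]=3\,\mathcal E(\tau_1)B[\varphi]+O\big(f(\tau_1)^3\big), \tag{9}
$$

$$
B[\varphi]=\int d\tau\int_0^\infty d\sigma\;\kappa(\sigma)f(\tau)f(\tau+\sigma)\,[\varphi(\tau+\sigma)-\varphi(\tau)].
$$

The first term of (9) has the form known as induced scattering [1]. Two long waves exchange action at a rate set by the energy of all the shorter ones.

For a step and constant $f=A$, Eq. (6) gives $B=IA^2$. The spectrum $Ak^{-3}$, cut off at $k_f$, thus has the flux

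$$
3gIA^3\ln(k_f/k)+O(1).
$$

This flux is not constant, and it diverges when the cutoff is removed.

### B. The logarithmic spectrum

**Result 2.** *Let $n$ be admissible and stationary for $k<k_f$, with $Q\ne0$. Suppose that $n=O(k^{-3-\eta})$ as $k\to0$, for every $\eta>0$. Then $Q>0$ and, as $\tau\to\infty$,*

$$
3gI\,\mathcal E f^2\simeq Q,\qquad f\simeq\left(\frac{2Q}{9gI\,\tau}\right)^{1/3}. \tag{10}
$$

*Here $f$ is averaged over any interval of $\tau$ of fixed length. The relations hold pointwise if $\ln f$ is uniformly continuous.*

Inserting $g$ and $I$ in (10) gives Eq. (1). The proof has three steps.

*Induced scattering dominates.* Put $y=\mathcal E/f$. For an increasing step, (8) gives $B\asymp f(\tau_1)^2$. By (9), $|Q|\lesssim\mathcal Ef^2+f^3$, and there is a $y_*$ such that $y\ge y_*$ implies $Q\asymp\mathcal Ef^2$.

If $\mathcal E$ were bounded, (8) would force $f\to0$ and hence $Q=0$. Thus $\mathcal E\to\infty$. At each large $\tau$, either $y<y_*$ or $y\asymp\mathcal E^{3/2}$. By (8), $y$ changes by a bounded factor over a unit interval, so only one of these alternatives occurs for large $\tau$.

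The first would give $\mathcal E'>\mathcal E/y_*$. This means exponential growth, which the hypothesis excludes. Therefore $y\to\infty$ and $Q>0$.

*The spectrum becomes locally flat.* Take any sequence $\tau_m\to\infty$. By (8), a subsequence of $f(\tau_m+\cdot)/f(\tau_m)$ has a local weak-$*$ limit $f_\infty$, with

$$
C^{-1}e^{-\theta|\tau|}\le f_\infty\le Ce^{\theta|\tau|}.
$$

The convolutions with $\kappa$ converge locally uniformly. For compactly supported $\varphi$ we have $B[\varphi]=\int\varphi f\,(\kappa*f)\,d\tau$. Dividing (9) by $\mathcal Ef^2$ therefore gives $\kappa*f_\infty=0$. Since $G'=-\kappa$, there is a constant $A$ with $G*(f_\infty-A)=0$.

We now use Wiener's Tauberian argument. Let $\gamma$ be any Gaussian. By (7), $\hat\gamma/\hat G$ is analytic and decays rapidly in the strip $|\operatorname{Im}\xi|\le1/2$. Thus $\gamma=\gamma_1*G$ with $\gamma_1=O(e^{-|\tau|/2})$. Because $\theta<1/2$, the convolutions may be exchanged, and $\gamma*(f_\infty-A)=0$. Hence $f_\infty=A$.

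*The flux fixes the amplitude.* For a step, (9) now gives $3gIA^2\mathcal E(\tau_m)f(\tau_m)^2\to Q$. So $\mathcal E(\tau_m)^{1/2}f(\tau_m+\cdot)$ converges weakly to $(Q/3gI)^{1/2}$, a limit that does not depend on the sequence. This is the first relation in (10).

Since $y\to\infty$, the relative change of $\mathcal E$ over a bounded interval tends to zero. It follows that

$$
\mathcal E(\tau+1)^{3/2}-\mathcal E(\tau)^{3/2}\to\tfrac32(Q/3gI)^{1/2}.
$$

Summing gives $\mathcal E\simeq(Q/3gI)^{1/3}(3\tau/2)^{2/3}$, and the second relation follows. Uniform continuity of $\ln f$ turns the weak convergence into pointwise convergence.

### C. Exact solutions

It remains to show that such spectra exist.

**Result 3.** *For all $Q>0$ and $k_f>0$, and every sufficiently large $\tau_0$, there is a positive, continuous, admissible spectrum that is exactly stationary for $0<k<k_f$ and has flux $Q$. Uniformly on this range,*

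$$
n(k)=\left(\frac{2Q}{9gI}\right)^{1/3}\frac{k^{-3}}{(\tau_0+\tau)^{1/3}}\Big[1+O\big([\tau_0(\tau_0+\tau)]^{-1/4}\big)\Big]. \tag{11}
$$

*For $k>k_f$ the collision integral is balanced by a nonnegative source.*

The proof is in Appendix C. A direct iteration loses derivatives, because the dominant term of (9) is smoothing while the correction is not. We use the signs of the two terms instead. Induced scattering controls slow variations of $f$, through (7). Scattering on much longer waves acts as a diffusion and controls fast variations.

## V. Conclusion

The two cascades of the drum are of different kinds. The energy cascade $k^{-10/3}$ is local and runs toward small scales. The action cascade is driven by the energy of all the shorter waves, and its spectrum is (1).

This is consistent with the simulations of [9]. The leading term of (11) has local exponent $3-1/[3(\tau_0+\tau)]$, which is hard to distinguish from 3 over a short range. The amplitude offers a sharper test. With $E_>(k)$ the energy per unit area above $k$, the first relation in (10) reads

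$$
Q\simeq\frac{3\pi^3(480\ln2-331)}{512}\,\frac{(Eh)^2c_0^2}{T^4}\,E_>(k)\,[k^3n(k)]^2 .
$$

It has no adjustable parameter.

We have taken the kinetic equation as given, and we have not studied anisotropy or stability in time. The constant $r(10/3)$ is left as a convergent integral. The source in Result 3 is constructed along with the solution and extends to arbitrarily large $k$, so existence for a prescribed narrow forcing remains open. Finally, $E_>$ grows like $\tau^{2/3}$, so a real membrane stays weakly nonlinear only over a finite range.

## Appendix A: The kernel

### 1. Angular integration

Let $\mathbf q=\mathbf k_b-\mathbf k_a=\mathbf k_d-\mathbf k_c$, and write $q^2=\delta^2+4ab\mu$ with $0<\mu<1$. Then

$$
|\mathbf k_a\times\mathbf k_b|^2=4a^2b^2\mu(1-\mu),\qquad|\mathbf k_c\times\mathbf k_d|^2=4ab\mu\,(cd-ab\mu).
$$

For a given $\mathbf q$, each of the two triangles has two mirror positions, and the corresponding cross product is the Jacobian. Denoting by a bar the average over these positions,

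$$
W=4\pi\int_0^1\frac{\overline{M^2}\;d\mu}{\mu\sqrt{ab(1-\mu)(cd-ab\mu)}}. \tag{A1}
$$

Write $M=M_0+M_1$, where $M_0$ is the term with denominator $q^4$:

$$
M_0=\frac{16a^3b^3\mu^2(1-\mu)(cd-ab\mu)}{(\delta^2+4ab\mu)^2}\le a^2c^2 .
$$

The two terms of $M_1$ have denominators $p^4$, with $\mathbf p=\mathbf k_a+\mathbf k_d$ or $\mathbf p=\mathbf k_a-\mathbf k_c$. Let $e=d$ or $e=c$, respectively. Each term is at most $b^2|\mathbf k_a\times\mathbf k_e|^2/p^2\le a^2b^2$.

For small $\mu$ there is a better bound. The sines of the angles between $\mathbf q$ and $\mathbf k_a,\mathbf k_c,\mathbf k_d$ are $O(b\sqrt\mu/\delta)$, and $p\ge e-a\ge e\delta/b$. Hence

$$
M_1\lesssim a^2b^2\min(1,\mu b^4/\delta^4).
$$

Moreover $cd-ab\mu\ge cd\,(1-\mu+\mu\delta/b)$. The difference $M^2-M_0^2\lesssim a^2c^2M_1$ therefore contributes $O(\ell a^{7/2}b^{3/2}c)$ to (A1).

The contribution of $M_0^2$ is

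$$
4\pi(ab)^{3/2}\int_0^1\frac{\mu^3(1-\mu)^{3/2}(cd-ab\mu)^{3/2}}{(\sinh^2\frac\sigma2+\mu)^4}\,d\mu .
$$

The integral in (4) is $O(\ell a^4/b^4)$, which gives the bound on $w$. Replacing $(cd-ab\mu)^{3/2}$ by $(cd)^{3/2}$ costs $O(\ell a^{13/2}b^{-3/2}c)$. This proves (4) and (5).

### 2. The transform of $G$

In (4), write $\sinh^2\frac\sigma2+\mu=\cosh^2\frac\sigma2-(1-\mu)$ and expand in powers of $1-\mu$. All terms are positive. Integrating over $\mu$ and then over $\sigma$ gives

$$
G(\sigma)=32\pi\sum_{j\ge3}\frac{p(2j)}{\cosh^{2j+1}(\sigma/2)},\qquad p(m)=\frac{m(m-2)(m-4)}{(m-1)(m+1)^2(m+3)(m+5)} .
$$

The Fourier transform of $\cosh^{-2\nu}(\sigma/2)$ is $4^\nu\Gamma(\nu+i\xi)\Gamma(\nu-i\xi)/\Gamma(2\nu)$. With $\gamma_j=4^{-j}\binom{2j}j$, the product formula for $\Gamma$ yields

$$
\hat G(\xi)=64\pi^2\sum_{j\ge3}\gamma_j\,p(2j)\,\Pi_j(\xi),\qquad\Pi_j(\xi)=\prod_{l\ge j}\Big(1+\frac{\xi^2}{(l+\frac12)^2}\Big)^{-1}.
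$$

Let $\xi=\xi_1+i\xi_2$ with $|\xi_2|\le\frac12$, and let $\lambda=l+\frac12$. Then $\lambda^2+\xi^2=(\lambda-\xi_2+i\xi_1)(\lambda+\xi_2-i\xi_1)$. The argument of this number is at most $\arctan\frac{|\xi_1|}l-\arctan\frac{|\xi_1|}{l+1}$ in modulus. The sum over $l$ telescopes, so

$$
|\arg\Pi_j|\le\arctan(|\xi_1|/j)<\pi/2,\qquad\text{while}\qquad|\Pi_j|\ge e^{-|\xi|^2/j}.
$$

Every $\Pi_j$ thus has positive real part, and $\operatorname{Re}\Pi_j\gtrsim1$ for $j\ge1+|\xi|^2$. Since $\gamma_jp(2j)\asymp j^{-5/2}$, the bound (7) follows.

At $\xi=0$ we have $I=32\pi^2\sum_{j\ge0}\gamma_jp(2j)$, because the first three terms vanish. In partial fractions,

$$
p(m)=\frac1{32(m-1)}+\frac{15}{16(m+1)^2}-\frac{107}{64(m+1)}+\frac{105}{32(m+3)}-\frac{105}{64(m+5)} .
$$

Integrating $\sum\gamma_jt^{2j}=(1-t^2)^{-1/2}$ shows that the sums of $\gamma_j$ divided by $2j-1$, $(2j+1)^2$, $2j+1$, $2j+3$ and $2j+5$ are, respectively,

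$$
0,\qquad\frac\pi2\ln2,\qquad\frac\pi2,\qquad\frac\pi4,\qquad\frac{3\pi}{16}.
$$

Hence $\sum\gamma_jp(2j)=\pi(480\ln2-331)/1024$, which is (6).

## Appendix B: Splitting of the collision integral

### 1. Proof of Eq. (9)

Let $\alpha=\ln(c/b)$, so that $da\,db\,dc=abc\,d\tau_b\,d\sigma\,d\alpha$. We call a contribution to (3) *regular* if it is a product of three values of $f$ integrated against a density $O(\ell e^{-3\sigma/2-\alpha})$ in these variables.

The distances in $\tau$ from any point of $[\tau_d,\tau_a]$ to the three arguments of $f$ add up to at most $3\sigma+2\alpha+O(1)$. Also, $\Delta\varphi=0$ unless this interval meets the support of $\varphi'$. By (8) and $\theta<1/2$, a regular contribution is therefore $O(f(\tau_1)^3)$.

By (5), the terms $Wn_cn_d(n_b-n_a)\Delta\varphi$ and $W_1n_an_b(n_c-n_d)\Delta\varphi$ are regular. What remains is

$$
\int da\,db\;w\,n_an_b\int_b^\infty(cd)^{3/2}(n_c-n_d)\,[(\varphi_a-\varphi_b)-(\varphi_c-\varphi_d)]\,dc .
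$$

We shift $c$ by $\delta$ in the term containing $n_d$. There is no boundary term at infinity, since $k^3n\to0$.

For the part with $\varphi_a-\varphi_b$, the shift gives

$$
\int_b^\infty(cd)^{3/2}(n_c-n_d)\,dc=\int_b^\infty\big[3\delta c^2+O(b^3)\big]n_c\,dc .
$$

The error is regular. The main term contributes

$$
3\int d\tau\int_0^\infty d\sigma\;\kappa(\sigma)\,\mathcal E(\tau)f(\tau)f(\tau+\sigma)\,[\varphi(\tau+\sigma)-\varphi(\tau)]. \tag{B1}
$$

By (8), replacing $\mathcal E(\tau)$ by $\mathcal E(\tau_1)$ changes this by $O(f(\tau_1)^3)$.

For the part with $\varphi_c-\varphi_d$, the shift produces a second difference. The coefficient of $n_c$ is $O(\delta^2c)$ for $c>2b$ and $O(b^3)$ for $c<2b$. It vanishes unless $\tau_c$ is within a bounded distance of the support of $\varphi'$. This part is thus $O(f(\tau_1)^3)$ as well, and (9) follows.

### 2. Pointwise form

Suppose now that $f'\in H^{1/4}_{\rm loc}$ and that $f(\tau+t)/f(\tau)$ is bounded by a power of $2+|t|$. Collecting the coefficient of $\varphi(\tau)$ gives $\mathcal I[\varphi]=\int\mathcal C\varphi\,d\tau$, with

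$$
\mathcal C=-3\,\mathcal Ef\,(G*f')+\mathcal L+\mathcal R . \tag{B2}
$$

The first term comes from (B1), since $\kappa*f=-G*f'$.

The term $\mathcal L$ comes from the part with $\varphi_c-\varphi_d$. We evaluate it at $k=c$ or $k=d$ and keep the region $b<k/4$. With $\varepsilon=\delta/k$ and $t=\ln[(1-e^{-\sigma})/\varepsilon]$,

$$
\mathcal L=\int f(\tau+t)f(\tau+t+\sigma)\,D_\varepsilon f(\tau)\,d\nu,\qquad d\nu=\kappa(\sigma)\,d\sigma\,\frac{d\varepsilon}{\varepsilon^2},
$$

$$
D_\varepsilon f(\tau)=\sum_\pm(1\pm\varepsilon)^{-3/2}\big[f(\tau-\ln(1\pm\varepsilon))-f(\tau)\big],
$$

over $\sigma>0$ and $0<\varepsilon<(1-e^{-\sigma})/4$.

The remainder has the form $\mathcal R=\int\prod_{i=1}^3f(\tau+t_i)\,\lambda(dt)$, where the signed measure $\lambda$ has finite moments of all orders. It consists of four pieces:

- the regular terms found above;
- the region $b>k/4$, which is also regular;
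- the term obtained from $\mathcal L$ by replacing $D_\varepsilon f$ with $f\sum_\pm[(1\pm\varepsilon)^{-3/2}-(1\pm\varepsilon)^{3/2}]=O(\varepsilon^2)f$;
- the term $-3f(\tau)\int_0^\infty\kappa(\sigma)f(\tau-\sigma)[\mathcal E(\tau)-\mathcal E(\tau-\sigma)]\,d\sigma$, left over from (B1).

To find the total mass of $\lambda$, set $f=1$, so that $\mathcal L=0$. Every contribution to (3) other than (B1) then vanishes on integrating over the overall scale, because it contains only differences of $\varphi$. The first three pieces therefore sum to zero, and the fourth gives

$$
\int\lambda(dt)=-3I. \tag{B3}
$$

## Appendix C: Construction of stationary solutions

### 1. Formulation

In this appendix $\|\cdot\|$ is the $L^2(\mathbb R)$ norm, and all constants are independent of a large parameter $L$. Let $U=(L^2+\tau^2)^{1/2}$ and $K=e^{-|\tau|}/2$. Let $\beta(\tau)$ be a fixed smooth monotone function of $\tau/L$, equal to $2$ for $\tau\le-L/4$ and to $-1/2$ for $\tau\ge0$.

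For a real function $u$, put

$$
z=U^{1/4}u,\qquad N=\|z\|_{H^{1/4}},\qquad Z=N+L^{-1/4},\qquad\|u\|_X^2=N^2+\|U^{3/4}K*u\|^2 .
$$

Let $X$ be the completion of $C_c^\infty$ in this norm. We work in the ball $\|u\|_X\le L^{-1/4}$ and define

$$
v=1-\int_\tau^\infty K*u-K'*u .
$$

Then $v'=u$. By the Cauchy–Schwarz inequality,

$$
|v-1|\lesssim L^{-1/2}\ \text{ on }\mathbb R,\qquad|v-1|\lesssim(LU)^{-1/4}\ \text{ for }\tau\ge0. \tag{C1}
$$

We parametrize the spectrum by

$$
f=\Phi v,\qquad Y'=(1-\beta)v,\qquad\frac{\Phi'}\Phi=\frac{\beta v}Y,\qquad Y(0)=L,\quad\Phi(0)=1 .
$$

Then $Y\asymp U$ and $(\Phi Y)'=f$. For $\tau<-L/4$ we have $\Phi\propto Y^{-2}$, so $\mathcal E=\Phi Y$. The values of $U$, $Y$, $\Phi$ or $f$ at two points a distance $t$ apart differ by a factor $\lesssim(1+|t|)^C$. In particular, $f$ is admissible. We also write

$$
f'=\psi+J,\qquad\psi=\Phi u,\qquad J=\beta\Phi v^2/Y .
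$$

We shall solve, on the whole line,

$$
\mathcal C+3I(1+2\beta)f^3=0. \tag{C2}
$$

The second term is a nonnegative source that vanishes for $\tau\ge0$. Dividing by $-f\Phi^2$ and using (B2), we obtain $\mathcal N=\mathcal N_1+\mathcal N_2+\mathcal N_3=0$, where

$$
\mathcal N_1=\frac{3Y}\Phi\,G*\psi,\qquad\mathcal N_2=-\frac{\mathcal L}{f\Phi^2},\qquad\mathcal N_3=\frac{3Y}\Phi(G*J-2IJ)-v^2\Big(\frac{\mathcal R}{f^3}+3I\Big).
$$

For $u\in C_c^\infty$ we now estimate $\mathcal P_i=\int(\mathcal N_i+\mathcal N_i')\,U^{1/2}u\,d\tau$. Below, $c_*$ denotes a positive constant.

### 2. The remainder

We have

$$
|f'/f|\lesssim U^{-1}+|u|,\qquad|J'|\lesssim(\Phi/U)(U^{-1}+|u|),\qquad|(Y/\Phi)'|\lesssim1/\Phi .
$$

By (6) and (B3), the two brackets in $\mathcal N_3$ are integrals of $J(\tau-\sigma)-J(\tau)$ and of $\prod_i[f(\tau+t_i)/f(\tau)]-1$. Hence $\mathcal N_3$ and $\mathcal N_3'$ are bounded by $C/U$ plus an average of translates of $|u|$, against a measure with finite moments. Since $\|U^{-3/4}\|\lesssim L^{-1/4}$, Minkowski's inequality gives

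$$
|\mathcal P_3|\lesssim Z\|z\|. \tag{C3}
$$

### 3. Induced scattering

The term of $\mathcal P_1$ that contains $(Y/\Phi)'$ is $O(\|z\|^2)$. The rest equals

$$
3\int A\psi\,[(G-\kappa)*\psi]\,d\tau,\qquad A=U^{1/2}Y/\Phi^2 .
$$

Put $\chi=A^{1/2}\psi=Y^{1/2}z$. Since $A^{1/2}(\tau)/A^{1/2}(\tau+t)=1+O((1+|t|)^C/U)$, this expression equals

$$
3\int\chi\,[(G-\kappa)*\chi]\,d\tau+O(\|z\|^2).
$$

The odd kernel $\kappa$ drops out. By (7), $\hat G\gtrsim\hat K^2$ on the real axis, so $\int\chi\,(G*\chi)\gtrsim\|K*\chi\|^2$. Moving the factor $(U^{1/2}Y)^{1/2}$ through $K$ in the same way, we find

$$
\mathcal P_1\ge c_*\|U^{3/4}K*u\|^2-C\|z\|^2. \tag{C4}
$$

### 4. Diffusion

We first need a bound on $D_\varepsilon$. Let $A>0$ have logarithmic derivative $q$, with $\|q\|\lesssim1$. For $|\eta|\lesssim\varepsilon$,

$$
\frac{A(\tau+\eta)}{A(\tau)}-1=\eta q(\tau)+\int_0^\eta[q(\tau+s)-q(\tau)]\,ds+O\Big(\Big[\int_0^\eta q(\tau+s)\,ds\Big]^2\Big).
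$$

In $D_\varepsilon A$, the terms $\eta q$ from the two signs cancel up to $O(\varepsilon^2)q$. For the other terms we use $\|q(\cdot+s)-q\|\lesssim|s|^{1/4}\|q\|_{H^{1/4}}$ and the embedding $H^{1/4}\subset L^4$. If $\|q\|_{H^{1/4}}\lesssim1$, this gives

$$
\|D_\varepsilon A/A\|\lesssim\varepsilon^{5/4}\|q\|_{H^{1/4}} . \tag{C5}
$$

The same bound holds for the adjoint $D_\varepsilon^*$. It also holds with the weight $U^{1/4}$ inserted in both norms.

The logarithmic derivatives of $v$, $\Phi$, $Y$, $U$ and $1+\beta$ all satisfy $\|U^{1/4}q\|_{H^{1/4}}\lesssim Z$. For $q=u/v$, this holds because $1/v$ is bounded and Hölder continuous of order $1/2$, so that it is a multiplier on $H^{1/4}$. For the others it follows from their $H^1$ norms.

Now write $\mathcal N_2=-\int H\,D_\varepsilon f\,d\nu$, where $H=f(\tau+t)f(\tau+t+\sigma)/(f\Phi^2)$. Let $\Omega=(1+\sigma+|\ln\varepsilon|)^C$. Then

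$$
\Omega^{-1}\lesssim Hf\lesssim\Omega,\qquad\int\Omega\,\varepsilon^{5/4}d\nu<\infty .
$$

Differentiation gives

$$
\mathcal P_2=-\int d\nu\int U^{1/2}u\,\big[HD_\varepsilon\psi+HD_\varepsilon J+(H+H')D_\varepsilon f\big]\,d\tau .
$$

We treat the three terms in reverse order, at fixed $\sigma$ and $\varepsilon$.

For the last term, $H'/H$ is a sum of translates of the logarithmic derivatives listed above, so $\|H'/H\|_{L^4}\lesssim Z$. The weighted form of (C5) and Hölder's inequality bound this term by $C\Omega\varepsilon^{5/4}Z(\|z\|+NZ)$.

For the middle term, write $\beta=(1+\beta)-1$. Then $J$ is a difference of two positive functions of size $\Phi/U$, and (C5) applies to each. This term is at most $C\Omega\varepsilon^{5/4}Z\|z\|$.

For the first term, set $A=U^{1/2}H/\Phi$ and use the identity

$$
-\int A\psi D_\varepsilon\psi=\frac12\int A\sum_\pm(1\pm\varepsilon)^{-3/2}\big[\psi(\tau-\ln(1\pm\varepsilon))-\psi(\tau)\big]^2-\frac12\int\psi^2D_\varepsilon^*A .
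$$

Since $A\psi^2\lesssim\Omega z^2$, the last integral is at most $C\Omega\varepsilon^{5/4}N^2Z$ by (C5).

The other integral is nonnegative. We keep only $1<\sigma<2$, $\varepsilon<1/8$ and the jump $\eta=-\ln(1-\varepsilon)$. In this region $A\gtrsim|\ln\varepsilon|^{-C}U^{1/2}/\Phi^2$, and

$$
\frac{U^{1/4}}{\Phi}\,[\psi(\tau+\eta)-\psi(\tau)]=z(\tau+\eta)-z(\tau)+O(\varepsilon|z(\tau+\eta)|).
$$

The weight $\varepsilon^{-2}|\ln\varepsilon|^{-C}$ dominates $\varepsilon^{-3/2}$, which is the weight of the $H^{1/4}$ seminorm. Altogether,

$$
\mathcal P_2\ge c_*N^2-C\big(Z\|z\|+NZ^2\big). \tag{C6}
$$

### 5. Existence

For every $\eta>0$, splitting into high and low frequencies gives $\|z\|\le\eta N+C_\eta\|K*z\|$. Also $\|K*z\|\lesssim L^{-1/2}\|u\|_X$. Therefore $\|z\|=o(1)\|u\|_X$, uniformly as $L\to\infty$.

On the sphere $\|u\|_X=L^{-1/4}$ we have $Z\le2\|u\|_X$. Adding (C3), (C4) and (C6), we obtain for large $L$

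$$
\int(\mathcal N+\mathcal N')\,U^{1/2}u\,d\tau\ge\frac{c_*}2\|u\|_X^2>0\qquad\text{on this sphere.}
$$

We conclude by Galerkin's method. We use the following consequence of Brouwer's theorem [11]: a continuous vector field on a finite-dimensional ball, whose scalar product with the position vector is positive on the boundary, has a zero.

Choose functions $e_1,e_2,\dots$ whose span is dense in $C_c^\infty(\mathbb R)$. For each $m$, there is then a $u_m$ in the ball and in the span of $e_1,\dots,e_m$ such that

$$
\int(\mathcal N+\mathcal N')[u_m]\;U^{1/2}e_i\,d\tau=0\qquad(i\le m).
$$

A subsequence of $u_m$ converges weakly in $X$ to some $u$ in the ball. The corresponding $v$, $Y$, $\Phi$ and $f$ converge locally uniformly, with uniform polynomial bounds.

The terms of $\mathcal N$ other than $\mathcal L$ converge locally uniformly, because $G*f'=-\kappa*f$. The term $\mathcal L$ converges in $L^2_{\rm loc}$ by dominated convergence, with the bound supplied by (C5). Hence $\mathcal N+\mathcal N'=0$ in the sense of distributions, and $\mathcal N$ is a multiple of $e^{-\tau}$. But $\mathcal N/U\in L^2(\mathbb R)$, so $\mathcal N=0$. This solves (C2).

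For $\tau\ge0$ the source vanishes and $\Phi^3Y=L$. By (C1),

$$
Y=\big(L+\tfrac32\tau\big)\big[1+O((LU)^{-1/4})\big],\qquad f=(L/Y)^{1/3}v,\qquad\mathcal Ef^2\to L .
$$

Equation (9) then shows that the flux is $3gIL$. Equation (C2) is homogeneous of degree three in $f$, so multiplying $f$ by a constant gives any prescribed flux $Q>0$. Setting $\tau_0=2L/3$ yields (11).
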